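\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\el}{\mathfrak{l}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\rec}{rec}

\theoremstyle{plain}
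\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{CM points are not plectic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nekov\'a\v r and Scholl conjectured that the \'etale cohomology complexes of Shimura varieties attached to a totally real field $F$ carry a functorial action of the plectic Galois group. Applied to CM points, functoriality would produce Euler systems of higher rank. We prove that with $\Z_p$-coefficients this functoriality is false, for every $F\neq\Q$ and all but finitely many $p$. The class of a CM cycle on a quaternionic Shimura surface need not lift to the cohomology of the plectic group, even after multiplication by a prescribed power of $p$. The obstruction is a tame symbol, which we compute from the uniformization of the surface.

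With $\Q_p$-coefficients, we show that plectic Heegner points of any order are non-zero for infinitely many ring class characters. When $F$ has two $p$-adic primes, we deduce that these points need not be localizations of classes in the exterior square of global Galois cohomology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The plectic Heegner classes of Fornea \cite{For26} live in a tensor product of Galois cohomology groups, one global and the others local. The picture proposed by Nekov\'a\v r and Scholl \cite{NS16} suggests that they are localizations of something entirely global. In that picture, CM points on an $r$-dimensional quaternionic Shimura variety have \emph{plectic Abel--Jacobi images} in the $r$-th exterior power of a global cohomology group, and these form an Euler system of rank $r$. This article shows that the picture breaks down for $r=2$.

Plectic classes are hard to test, because ordinary Galois cohomology almost never sees them. Our starting point is that for surfaces it sees a little. A class in the exterior square has a cup product, and the local components of that cup product are dictated by geometry. We use the level raising method of Bertolini--Darmon \cite{BD05} to build a surface on which one local component is non-zero, while global duality forces it to vanish for every integral plectic class.

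Section \ref{intro:conj} recalls the conjecture, Section \ref{intro:results} states the results and their limits, and Section \ref{intro:overview} describes the counterexample.

\subsection{The plectic conjecture}\label{intro:conj}
Let $F\subset\Qb\subset\mathbb{C}$ be a totally real field of degree $d\ge2$, and write $\Gamma_L$ for the absolute Galois group of a field $L$. Choose representatives $s_1=1,s_2,\dots,s_d$ of $\Gamma_\Q/\Gamma_F$, and let $\infty_j$ be the real place defined by $s_j$. These choices identify the plectic Galois group $\mathrm{Aut}_F(F\otimes\Qb)\supset\Gamma_\Q$ with $S_d\ltimes\Gamma_F^d$. A Shimura datum whose group is a restriction of scalars from $F$ has a \emph{plectic reflex group}, the stabilizer of its conjugacy class of cocharacters.

For a cuspidal representation $\pi$ of $\PGL_2(\A_F)$ of parallel weight two, let $V_\pi$ be the associated $p$-adic Galois representation, normalized to have cyclotomic determinant. The following is the form with integral coefficients of \cite[Conjecture 6.1]{NS16} and of the predictions accompanying it.

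\begin{conjecture}\label{conj}
Let $X$ range over the Shimura varieties attached to such data.
\begin{enumerate}
\item The complex $R\Gamma(X_{\Qb},\Z_p)$, with its Galois action, lifts to a complex of representations of the plectic reflex group.
\item The lifts are functorial for Hecke correspondences and for the morphisms induced by homomorphisms of $F$-groups.
\item If $\dim X=0$, the plectic action comes from permutations of $X(\Qb)$. If $X$ is attached to $B^\times/F^\times$ for a quaternion algebra $B$, then the $j$-th copy of $\Gamma_F$ acts on the $\pi$-part of homology as a sum of copies of $V_\pi$ if $B$ splits at $\infty_j$, and trivially otherwise.
\end{enumerate}
\end{conjecture}

We use only one consequence of it. Let $E\subset\Qb$ be a quadratic CM extension of $F$, with Galois closure $\widetilde E$ over $\Q$. Let $B\supset E$ be a quaternion division algebra over $F$ whose split real places are $\infty_1$ and $\infty_2$. The group $B^\times/F^\times$ gives a projective Shimura surface $X$, and the torus $E^\times/F^\times$ gives a zero-cycle $Y$ of CM points on $X$, defined over $\widetilde E$.

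Let $\m$ be a maximal ideal of the Hecke algebra at which the mod $p$ cohomology of $X$ is concentrated in degree two. The class of $Y$ is then an element
\[
\AJ(Y)\in\HH^2(\widetilde E,H),\qquad H:=\Hom\big(\HH^2(X_{\Qb},\Z_p)_\m,\Z_p\big).
\]
Throughout, cohomology with coefficients in $H$ means the inverse limit of cohomology with coefficients in $H/p^mH$. Consider the homomorphism
\[
\Delta\colon\Gamma_{\widetilde E}\longrightarrow\Gamma_E\times\Gamma_E,\qquad g\mapsto(g,s_2^{-1}gs_2).
\]

\begin{definition}\label{def:plectic}
A \emph{plectic structure} on $H$ is a continuous action of $\Gamma_F\times\Gamma_F$ which commutes with the Hecke operators, restricts along $\Delta$ to the Galois action, and for which each factor acts on each $\pi$-part of $H\otimes\Qb_p$ as a sum of copies of $V_\pi$. A class in $\HH^2(\widetilde E,H)$ is \emph{plectic} if, for some plectic structure, it lies in the image of
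\[
\Delta^*\colon\HH^2(\Gamma_E\times\Gamma_E,H)\longrightarrow\HH^2(\widetilde E,H).
\]
\end{definition}

Conjecture \ref{conj} implies that $\AJ(Y)$ is plectic (see Section \ref{sec:proofAB}). Its lift would be the plectic Abel--Jacobi image of $Y$.

\subsection{Main results}\label{intro:results}

\begin{thmx}\label{thmA}
Let $A_{/F}$ be a modular elliptic curve without complex multiplication, and let $E/F$ be a quadratic CM extension with $L(A/E,1)\ne0$. For all but finitely many primes $p$ and every $n\ge1$, there are a quaternionic Shimura surface $X$, a cycle $Y$ of points with CM by $E$, and a maximal ideal $\m$ associated with $A[p]$, such that
\[
p^{n-1}\cdot\AJ(Y)\quad\text{is not plectic.}
\]
\end{thmx}

\begin{thmx}\label{thmB}
For every totally real field $F\ne\Q$, Conjecture \ref{conj} is false for all but finitely many $p$.
\end{thmx}

Definition \ref{def:plectic} places no local condition on the lift, either at $p$ or elsewhere, and does not ask that it be alternating. Moreover $n$ is arbitrary, so the conjecture cannot be repaired by allowing a denominator that depends only on $F$ and $p$.

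\subsubsection{Relation to plectic Heegner points and classes.}
The conjectures of Beilinson and Bloch predict that $\AJ(Y)$ is torsion. After inverting $p$ it would then have the useless plectic lift zero. A rational statement therefore has to say which lift is meant. The natural requirement is that its localization at $p$ be computed by $p$-adic uniformization, that is, be the plectic Heegner point of Fornea--Gehrmann \cite{FG23}. We show that this cannot be achieved either. We work in the setting of \cite{For26}.

\begin{assumption}\label{ass:FG}
The curve $A_{/F}$ is modular, and its conductor is unramified in $E$. The part $\mathfrak n^-$ of the conductor supported on inert primes is square-free, with $\nu$ prime factors. The set $S$ consists of $r\geq1$ primes dividing both $p$ and $\mathfrak n^-$, and $r\equiv\nu+d\pmod 2$. Finally, $p\ge5$ and the image of $\Gamma_F$ in $\mathrm{Aut}(A[p])$ contains $\mathrm{SL}_2(\F_p)$.
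\end{assumption}

Set $V=T_p(A)\otimes\Qb_p$. Let $L_{\mathfrak c}/E$ be the anticyclotomic extension of conductor $\mathfrak c$, with $\mathfrak c$ prime to the conductor of $A$. Every character $\chi\colon\Gal(L_{\mathfrak c}/E)\to\Qb_p^\times$ has a plectic Heegner point
\[
\mathrm P^\chi_{A,S}\ \in\ \bigotimes_{\p\in S}\HH^1_f(E_\p,V).
\]

\begin{thmx}\label{thmC}
Suppose that Assumption \ref{ass:FG} holds.
\begin{enumerate}
\item We have $\mathrm P^\chi_{A,S}\neq0$ for infinitely many primitive characters $\chi$.
\item Suppose that $S=\{\p_1,\p_2\}$ is the set of all $p$-adic primes of $F$. Then, for infinitely many primitive $\chi$, the point $\mathrm P^\chi_{A,S}$ is not in the image of
\[
\loc_{\p_1}\otimes\loc_{\p_2}\colon\ {\textstyle\bigwedge^2}\,\HH^1(L_{\mathfrak c},V)^\chi\longrightarrow\HH^1(E_{\p_1},V)\otimes\HH^1(E_{\p_2},V).
\]
\end{enumerate}
\end{thmx}

Under the hypotheses of \cite[\S1.1.2]{For26}, the plectic Heegner class $\kappa^\chi_{A,\{\p_1\}}$ localizes at $\p_2$ to $\mathrm P^\chi_{A,S}$. By part (2), it does not in general come from an alternating class that is global in both variables.

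\begin{remark}
We do not disprove part (1) of Conjecture \ref{conj} taken alone. Our algebras $B$ are division algebras and depend on $p^n$, so Theorem \ref{thmA} says nothing about Hilbert modular surfaces, nor about denominators depending on $B$. Our results are also compatible with the conjectures of \cite{FG23,For26}, which relate plectic points to global points only when the rank is at least $r$.
\end{remark}

\subsubsection{Relation to previous work.}
Earlier results on the plectic conjecture go in the positive direction. Nekov\'a\v r \cite{Nek09} constructed a plectic action on sets of CM points. Li-Huerta proved analogues of part (1) over function fields and over local fields \cite{LHa,LHb}. For Hilbert modular varieties, Jiang and Pan \cite{JP26} construct an action of the plectic Lie algebra. We know of no earlier result on part (2) for CM cycles over number fields.

Two works suggested looking for an obstruction. Over function fields, Liu and Wang \cite{LW25} show that special cycles on moduli of shtukas are governed by a Clifford algebra, rather than an exterior algebra. Over number fields, it is predicted in \cite{FGM22,For26} that plectic invariants can be non-zero when the rank is smaller than $r$. Neither enters our proofs.

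\subsection{Overview of the construction}\label{intro:overview}
Let $q$ be a rational prime with $p^n\mid q+1$, and suppose that $B$ is ramified at two suitable primes $\q_1,\q_2$ above $q$. Then $X$ is uniformized over $\Q_{q^2}$ by a product of two Drinfeld planes. In Section \ref{sec:symbols} we attach to an eigenform $f$ modulo $p^n$, on a definite quaternion algebra, a class $b\in\HH^2(X_{\Q_{q^2}},\mu_{p^n}^{\otimes2})$. We prove that
\[
b(Y)=\pm D_{\q_1}f\pm D_{\q_2}f,
\]
where $D_\q f$ is the Kolyvagin derivative at $\q$ of the toric period of $f$.

In Section \ref{sec:construction} we raise the level of $A$ at two auxiliary primes $\el_+$ and $\el_-$. This yields a form $f$ for which $b(Y)$ is a unit. It also yields two classes $c_\pm\in\HH^1(E,A[p^n])$ that are trivial at $p$ and non-trivial at $\q_1$ and $\q_2$.

In Section \ref{sec:comparison} we pair $c_\pm$ with an arbitrary class in $\HH^1(E,H)$. Global reciprocity shows that the reduction of such a class is unramified at $q$. A product of two unramified classes is zero, so $b$ vanishes on all plectic classes. Section \ref{sec:points}, which is independent of the rest, proves Theorem \ref{thmC}.

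\section{Preliminaries}\label{sec:prelim}

Until the end of Section \ref{sec:comparison}, the pair $(A,E)$ is as in Theorem \ref{thmA}. We write $\A$ for the adeles of $F$, with superscripts indicating omitted places. Frobenius elements are arithmetic, $a_v$ is the trace of Frobenius of $A$ at $v$, and $T$ is the torus $E^\times/F^\times$.

\subsection{The initial data}\label{sec:data}
Since $L(A/E,1)\neq0$, Waldspurger's theorem \cite{Wal85} provides a quaternion algebra $B_\emptyset\supset E$ on which the Jacquet--Langlands transfer of $A$ has a non-zero $T$-period. The algebra is totally definite, because the discrete series of weight two has no vector fixed by $\mathrm{SO}(2)$. Put $G_\emptyset=B_\emptyset^\times/F^\times$. We obtain a level $K=\prod K_v$ and a function
\[
f_0\colon G_\emptyset(F)\backslash G_\emptyset(\A^\infty)/K\longrightarrow\Z\qquad\text{with}\qquad\lambda_0:=\sum_{t\in\G}f_0(t)\neq0 .
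\]
Here $\G=T(F)\backslash T(\A^\infty)/U$ and $U=K\cap T(\A^\infty)$. We shrink one factor $K_v$ so that it is torsion-free. Then all the arithmetic groups below are torsion-free, and $T(F)\cap U=1$.

\begin{assumption}\label{ass:p}
The prime $p\ge5$ does not divide $\lambda_0\cdot|\G|$, and $\Gamma_E$ surjects onto $\mathrm{Aut}(T_pA)$. Moreover, some $\gamma\in\Gamma_{\widetilde E}$ acts on the $p$-adic Tate modules of all Galois conjugates of $A$ by one and the same scalar $u$, with $u^2\not\equiv1\pmod p$.
\end{assumption}

This holds for all but finitely many $p$, by Serre's theorems on open image \cite{Ser72} and on homotheties \cite[Th\'eor\`eme 3]{Win02}. We fix such a $p$ and an integer $n\ge1$, and we put
\[
\Lambda=\Z/p^n\Z,\qquad W=A[p^n].
\]
Let $\Xi$ be a finite set of places containing the Archimedean places, the $p$-adic places, and those at which $A$, $B_\emptyset$ or $E/\Q$ ramifies. We take it so large that, for $v\notin\Xi$, the group $K_v$ comes from a maximal order containing $\OO_{E,v}$. Thus $T_vf_0=a_vf_0$ for $v\notin\Xi$. By an \emph{inert prime} we mean a prime outside $\Xi$ that is inert in $E$.

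\subsection{Shimura varieties and CM cycles}\label{sec:shimura}
Let $\Sigma$ be a finite set of even cardinality consisting of inert primes and of the places $\infty_1,\dots,\infty_r$, where $0\le r\le2$. Let $B_\Sigma\supset E$ be obtained from $B_\emptyset$ by changing the invariants at $\Sigma$, and put $G_\Sigma=B_\Sigma^\times/F^\times$. We identify these algebras adelically wherever their invariants agree, compatibly with the embeddings of $E$. At a prime $v\in\Sigma$ we replace $K_v$ by the image of the units of the maximal order. This subgroup has index two, and the quotient acts by an involution $w_v$.

We obtain a smooth Shimura variety $X_\Sigma$ of dimension $r$, which is projective in every case we use. For $r=0$ it is just a finite set. Its complex points are
\[
G_\Sigma(F)\backslash(\mathbb C\setminus\mathbb R)^r\times G_\Sigma(\A^\infty)/K .
\]
Fix a point $z\in(\mathbb C\setminus\mathbb R)^r$ stabilized by $T(F)$, and define
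\[
y(t)=[z,t]\quad(t\in\G),\qquad Y_\Sigma=\sum_{t\in\G}y(t).
\]
This cycle is defined over $E$ if $r=1$, and over $\widetilde E$ if $r=2$.

\subsubsection{Kolyvagin derivatives.}
Let $\q\notin\Sigma$ be an inert prime with residue field $\F_q$, where $p^n\mid q+1$. Let $\eta_\q\in G_\Sigma(F_\q)$ move the vertex of the Bruhat--Tits tree fixed by $K_\q$ to a neighbour. The points $y_\q(t)=[z,t\eta_\q]$ are indexed by a quotient $\G(\q)$ of $T(\A^\infty)$, which is an extension
\[
1\longrightarrow\mathcal K_\q\longrightarrow\G(\q)\longrightarrow\G\longrightarrow1,\qquad\mathcal K_\q\cong\F_{q^2}^\times/\F_q^\times .
\]
We have $\sum_{x\in\mathcal K_\q}y_\q(tx)=T_\q\, y(t)$.

For each such $q$ fix a surjection $l\colon\F_{q^2}^\times/\F_q^\times\to\Lambda$. Since $p\nmid|\G|$, it extends uniquely to a homomorphism $l_\q\colon\G(\q)\to\Lambda$. Changing the identification $\OO_E/\q\cong\F_{q^2}$ changes $l_\q$ by a sign. For $r=0$ and $f\colon X_\Sigma\to\Lambda$, set
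\[
D_\q f=\sum_{t\in\G(\q)}l_\q(t)\,f(y_\q(t)).
\]
If $T_\q f=0$, then for any lifts $\tilde t$ we have
\begin{equation}\label{eq:D}
D_\q f=\sum_{t\in\G}\ \sum_{x\in\mathcal K_\q}l(x)\,f(y_\q(\tilde tx)).
\end{equation}
In particular, $D_\q f$ does not change if all the points are translated by an element of $T(\A^\infty)$.

\subsubsection{Reduction and uniformization.}
We use two standard descriptions. Both hold for all levels away from the primes involved, and are equivariant for the adelic groups away from those primes.

\smallskip
\noindent\textbf{(R)} \cite[\S11]{Car86a} Let $r=1$, let $v\notin\Sigma$ be an inert prime, and put $\Sigma'=(\Sigma\cup\{v\})\setminus\{\infty_1\}$. The curve $X_\Sigma$ has good reduction at $v$. Its supersingular points are rational over the residue field of $E_v$, and they form the set
\[
G_{\Sigma'}(F)\backslash\big(\Z/2\Z\times G_{\Sigma'}(\A^{v,\infty})/K^v\big)=X_{\Sigma'} .
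\]

\noindent\textbf{(U)} (\v Cerednik, Drinfeld, Varshavsky; see \cite[Theorem 5.3]{Var98}) Let $r\in\{1,2\}$ and
\[
\Sigma=\Sigma'\sqcup\{v_1,\dots,v_r,\infty_1,\dots,\infty_r\},\qquad v=\{v_1,\dots,v_r\}.
\]
If $r=2$, assume that $v_j$ is induced by $\iota\circ s_j$, where $\iota\colon\Qb\to\Qb_q$ is an embedding and $q$ splits completely in $F$. Let $k_0=F_{v_j}$, let $k$ be its unramified quadratic extension, and let $\Omega$ be the Drinfeld plane over $k_0$. Then
\begin{equation}\label{eq:unif}
X_{\Sigma,k}^{\mathrm{an}}\ \cong\ G_{\Sigma'}(F)\backslash\big((\Omega_k\times\Z/2\Z)^r\times G_{\Sigma'}(\A^{v,\infty})/K^v\big).
\end{equation}
An element $g\in G_{\Sigma'}(F_{v_j})=\PGL_2(k_0)$ acts on the $j$-th factor by a M\"obius transformation and by translation by $\ord(\det g)$. The involution $w_j=w_{v_j}$ translates the $j$-th copy of $\Z/2\Z$.

\smallskip
In both cases the description has the form $G_{\Sigma'}(F)\backslash(\mathcal Z\times G_{\Sigma'}(\A^{v,\infty})/K^v)$. The position of the CM points follows from equivariance.

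\begin{lemma}\label{lem:CM}
There are a point $z'\in\mathcal Z$ fixed by $T(F)$ and an element $t_0\in T(\A^{v,\infty})$ such that $[z,g]$ corresponds to $[z',t_0g]$ for all $g\in G_\Sigma(\A^{v,\infty})$.
\end{lemma}

\begin{proof}
Pass to the limit over $K^v$, and let $[z',h]$ be the image of $[z,1]$. Since $T(F_v)\subset K_v$, the point $[z,1]$ is fixed by right translation by $t^v$, for all $t\in T(F)$. Hence $ht^vh^{-1}$ is an element of $G_{\Sigma'}(F)$ fixing $z'$.

So conjugation by $h$ sends any $e\in E^\times$ to an adelic scalar multiple of an element of $B_{\Sigma'}$. Comparing traces, the scalar lies in $F$ when $e$ has non-zero trace. Thus conjugation by $h$ is an embedding $E\to B_{\Sigma'}$. By the Skolem--Noether theorem we may change $(z',h)$ by an element of $G_{\Sigma'}(F)$ so that this embedding is the given one. Then $h$ centralizes $E$, and we take $t_0=h$.
\end{proof}

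In case (R), we translate $\Z/2\Z$ if necessary so that $z'=0$.

\subsection{Abel--Jacobi classes}\label{sec:AJ}
Let $X=X_\Sigma$ be as in (U), and fix signs $\epsilon_1,\dots,\epsilon_r$. Let $\TT$ be the polynomial ring over $\Z_p$ in the operators $T_{v'}$, for $v'\notin\Xi\cup\Sigma$, and $w_1,\dots,w_r$. Consider the ideals
\[
I=\big(p^n,\ T_{v'}-a_{v'},\ w_j-\epsilon_j\big),\qquad\m=(p)+I .
\]
We have
\begin{equation}\label{eq:vanishing}
\HH^i(X_{\Qb},\F_p)_\m=0\qquad\text{for }i\ne r.
\end{equation}
For $r=1$ this holds because $\m$ is not Eisenstein. For $r=2$ it is the torsion vanishing theorem of Caraiani--Tamiozzo \cite{CT23}, proved for all Shimura varieties of abelian type in \cite{YZ25}. That theorem requires a good rational prime $\ell$, totally split in $F$, such that the ratio of the Frobenius eigenvalues on $A[p]$ differs from $\ell^{\pm1}$ at every prime above $\ell$. Any $\ell$ whose Frobenius is close to $\gamma$ will do.

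By \eqref{eq:vanishing}, the module $\HH^r(X_{\Qb},\Z_p)_\m$ is free over $\Z_p$. Let $H$ be its dual. A zero-cycle $Z$ over a field $L$ defines a morphism $R\Gamma(X_{\overline L},\Z_p)\to\Z_p$ in the derived category of $\Gamma_L$-modules. Localizing at $\m$, we get a class
\[
\AJ(Z)\in\HH^r(L,H).
\]
The Hochschild--Serre spectral sequence identifies $\HH^r(X_L,\Lambda(r))_\m$ with $\Hom_{\Gamma_L}(H,\Lambda(r))$. So a class $b\in\HH^r(X_L,\Lambda(r))$ killed by $I$ gives a map $b_*\colon H/IH\to\Lambda(r)$, and by construction
\begin{equation}\label{eq:eval}
b(Z)=b_*\AJ(Z)\quad\text{in }\HH^r(L,\Lambda(r)).
\end{equation}
For $r=1$, the class $\AJ(Z)$ is the usual Kummer class in the Jacobian. At a prime outside $\Xi\cup\Sigma$ it is unramified, and depends only on the reduction of $Z$.

The next lemma applies to the Galois action when $r=1$, by \cite{Car86b}. When $r=2$ it applies to either factor of a plectic structure.

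\begin{lemma}\label{lem:carayol}
Let $\Gamma_F$ act continuously on $H$, commuting with $\TT$, so that each $\pi$-part of $H\otimes\Qb_p$ is a sum of copies of $V_\pi$. Then $H/IH\cong W\otimes_\Lambda M$ for a finite $\Lambda$-module $M$ with trivial action.
\end{lemma}

\begin{proof}
Assume $H\ne0$. The image $\mathbf T$ of $\TT$ in $\mathrm{End}(H)$ is a reduced complete local ring. As $A[p]$ is absolutely irreducible, \cite[Th\'eor\`emes 1 and 2]{Car94} give a representation $\rho\colon\Gamma_F\to\mathrm{GL}_2(\mathbf T)$ which specializes to each $V_\pi$, and whose reduction modulo $I$ is $W\otimes\mathbf T/I\mathbf T$. By Nakayama's lemma, $\mathbf T[\Gamma_F]\to\mathrm M_2(\mathbf T)$ is surjective. Its kernel kills each $V_\pi$, hence also $H$. So $H$ is an $\mathrm M_2(\mathbf T)$-module, and $H\cong\rho\otimes_{\mathbf T}M'$ for some $\mathbf T$-module $M'$. Now reduce modulo $I$.
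\end{proof}

\section{Harmonic functions and tame symbols}\label{sec:symbols}

We keep the notation of (U). Let $Q$ be the size of the residue field of $k_0$, and assume that $p\nmid Q-1$.

\subsection{A torsor on the Drinfeld plane}
Let $\mathcal V$ be the set of vertices of the tree of $\PGL_2(k_0)$, and put
\[
\C=\Lambda[\mathcal V]\Big/\Big\langle\textstyle\sum_{x'\sim x}([x']-[x])\ :\ x\in\mathcal V\Big\rangle .
\]
A linear form on $\C$ is the same as a harmonic function $\mathcal V\to\Lambda$. Let $o$ be the standard vertex, and let $x_a$, for $a\in\mathbb P^1(\F_Q)$, be its neighbours. For a finite subtree $\mathfrak t$, let $\Omega_{\mathfrak t}\subset\Omega$ be the affinoid lying over it. We write $\mathsf z$ for the coordinate on $\Omega$ and $\varpi$ for a uniformizer of $k_0$, and we choose lifts $\tilde a\in k_0$ of the elements $a\in\F_Q$.

\begin{lemma}\label{lem:torsor}
There is a $\PGL_2(k_0)$-equivariant \'etale torsor $\xi$ on $\Omega$ under $\C(1)$, whose restriction to $\Omega_o$ is the Kummer torsor of
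\begin{equation}\label{eq:xi}
[o]\otimes\varpi+\sum_{a\in\F_Q}([x_a]-[o])\otimes(\mathsf z-\tilde a)\ \in\ \C\otimes\OO(\Omega_o)^\times .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathfrak t^+$ be the set of vertices at distance at most one from $\mathfrak t$. Let $\mathcal F_{\mathfrak t}$ be the group of functions $\mathfrak t^+\to\Z$ that are harmonic at the vertices of $\mathfrak t$.

Every unit on $\Omega_{\mathfrak t}$ is the product of a function $1+h$, with $|h|<1$, and a rational function whose divisor is supported on $\mathbb P^1(k_0)$. Take the Gauss valuations of the latter at the vertices of $\mathfrak t^+$. This defines a surjection $\OO(\Omega_{\mathfrak t})^\times\to\mathcal F_{\mathfrak t}$, whose kernel is generated by $\OO_{k_0}^\times$ and the functions $1+h$ (see \cite{vdP92}). The kernel is uniquely $p$-divisible, because $p\nmid Q(Q-1)$. Hence
\[
\OO(\Omega_{\mathfrak t})^\times\otimes\Lambda\cong\mathcal F_{\mathfrak t}\otimes\Lambda .
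\]
The inverse isomorphism is an element of $\Hom(\mathcal F_{\mathfrak t},\Lambda)\otimes\OO(\Omega_{\mathfrak t})^\times$. The first factor is $\Lambda[\mathfrak t^+]$ modulo the relations at the vertices of $\mathfrak t$, so it maps to $\C$. Kummer theory now gives classes $\xi_{\mathfrak t}\in\HH^1(\Omega_{\mathfrak t},\C(1))$, compatible with restriction and with $\PGL_2(k_0)$. For $\mathfrak t=\{o\}$ we get \eqref{eq:xi}.

Since $\Omega_{\mathfrak t}$ is geometrically connected and $\mu_p\not\subset k_0$, we have $\HH^0(\Omega_{\mathfrak t},\C(1))=0$. So the torsors $\xi_{\mathfrak t}$ have no non-trivial automorphisms. They therefore glue, and the result has a unique equivariant structure.
\end{proof}

\subsection{Values on CM cycles}
Part (1) of the next proposition is a form of the first reciprocity law of \cite{BD05}. Part (2) is the new ingredient.

Suppose that $k_0=\Q_q$ with $p^n\mid q+1$. Let $\zeta\in k$ be a root of unity whose reduction satisfies $l(\zeta)=1$. Then $k^\times\otimes\Lambda$ is free with basis $q,\zeta$. By the formula for the tame symbol, $\HH^2(k,\Lambda(2))$ is free of rank one with basis $q\cup\zeta$. As $p$ is odd, $q\cup q=\zeta\cup\zeta=0$.

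\begin{proposition}\label{prop:symbol}
Let $f\colon X_{\Sigma'}\to\Lambda$ satisfy $T_{v'}f=a_{v'}f$ for all $v'\notin\Xi\cup\Sigma'$. Suppose that $a_{v_j}=\epsilon_j(Q+1)$ in $\Lambda$ for each $j$. Then there is a class $b\in\HH^r(X_{\Sigma,k},\Lambda(r))$, killed by $I$, with the following properties.
\begin{enumerate}
\item If $r=1$, then $b(Y_\Sigma)\in k^\times\otimes\Lambda$ has valuation $\pm f(Y_{\Sigma'})$.
\item If $r=2$ and $p^n\mid q+1$, then for some choice of signs
\[
b(Y_\Sigma)=\big(\pm D_{v_1}f\pm D_{v_2}f\big)\cdot(q\cup\zeta).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
View $f$ as a function on $\mathcal V^r\times G_{\Sigma'}(\A^{v,\infty})$, where $o$ is the vertex fixed by the level subgroup. On $(\mathcal V\times\Z/2\Z)^r\times G_{\Sigma'}(\A^{v,\infty})$ define
\[
f_\epsilon\big((x_j,i_j)_j,h\big)=\prod_j\epsilon_j^{\,i_j+\mathrm{dist}(o,x_j)}\cdot f\big((x_j)_j,h\big).
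\]
This function is $G_{\Sigma'}(F)$-invariant. By the hypothesis on $a_{v_j}$, it is harmonic in each $x_j$.

The action of $G_{\Sigma'}(F)$ in \eqref{eq:unif} is free and discontinuous. So the module $\C$ of the $j$-th factor descends to a locally constant sheaf $\C_j$ on $X^{\mathrm{an}}_{\Sigma,k}$. The pullback of $\xi$ from that factor descends to a class $\xi_j\in\HH^1(X^{\mathrm{an}}_{\Sigma,k},\C_j(1))$, and $f_\epsilon$ defines a map of sheaves $\bigotimes_j\C_j\to\Lambda$. Put
\[
b=(f_\epsilon)_*(\xi_1\cup\dots\cup\xi_r).
\]
By the comparison theorem of \cite{Ber93}, this is a class in $\HH^r(X_{\Sigma,k},\Lambda(r))$. The $\xi_j$ are compatible with pullback along the maps that define Hecke correspondences. The projection formula therefore gives $T_{v'}b=a_{v'}b$. Also $w_jb=\epsilon_jb$, so $I$ kills $b$.

By Lemma \ref{lem:CM}, we have $y(t)=[(\tau_j,i_j)_j,t_0t]$, where $\tau_j$ is fixed by the torus. The only vertex fixed by $T(F_{v_j})$ is $o$, so $\tau_j\in\Omega_o(k)$. By \eqref{eq:xi}, the element $\xi(\tau_j)\in\C\otimes k^\times$ has valuation $[o]$. Summing over $t$ proves (1).

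For (2), take $\varpi=q$ and let $\bar\tau\in\F_{q^2}$ be the reduction of $\tau_j$. Consider the bijection
\[
\mathbb P^1(\F_q)\longrightarrow\F_{q^2}^\times/\F_q^\times,\qquad(a:a')\mapsto a-\bar\tau a'.
\]
Since the torus fixes $\tau_j$, this bijection turns the action of $x\in\mathcal K_{v_j}$ into multiplication by $x^{\pm1}$. Denote its composition with $l$ by $l'$, and note that $l'(\infty)=0$. By \eqref{eq:xi}, the coefficient of $\zeta$ in $\xi(\tau_j)$ is
\[
\sum_{a\in\mathbb P^1(\F_q)}l'(a)\,([x_a]-[o]).
\]
The relation defining $\C$ allows us to add a constant to $l'$. Moreover the values of $l$ sum to zero, since $p$ is odd. Hence
\[
\xi(\tau_j)=[o]\otimes q\ \pm\ \partial_j\otimes\zeta,\qquad\partial_j=\sum_{x\in\mathcal K_{v_j}}l(x)\,[x\eta_{v_j}o].
\]
Taking the cup product, and extending $f$ linearly in each vertex, we find
\[
b(y(t))=\big(\pm f(\partial_1,o,t_0t)\pm f(o,\partial_2,t_0t)\big)\cdot(q\cup\zeta),
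\]
with signs that do not depend on $t$. Since $T_{v_j}f=0$, we conclude by summing over $t$ and using \eqref{eq:D}.
\end{proof}

\section{Construction}\label{sec:construction}

Let $W^+=W$, and let $W^-$ be the twist of $W$ by the quadratic character of $E/F$. Then
\[
\HH^1(E,W)=\HH^1(F,W^+)\oplus\HH^1(F,W^-),
\]
and we write $x=x^++x^-$ accordingly. The Weil pairing induces perfect symmetric pairings $\langle\ ,\ \rangle_v$ on the groups $\HH^1(F_v,W^\pm)$. Their sum vanishes on any pair of global classes; we call this \emph{reciprocity}. For $v\notin\Xi$, the unramified subgroup $\HH^1_f(F_v,W^\pm)$ is its own orthogonal complement. It is thus dual to the singular quotient $\HH^1_s=\HH^1/\HH^1_f$.

Let $R^\pm\subset\HH^1(F,W^\pm)$ be the finite group of classes unramified outside $\Xi$. No condition is imposed at the places of $\Xi$.

\subsection{Admissible primes}
Fix $a\in\Lambda^\times$ of order prime to $p$, with $a\ne\pm1$. For each sign $\epsilon$, Assumption \ref{ass:p} gives an element $g_\epsilon\in\Gamma_F\setminus\Gamma_E$ acting on $W^\epsilon$ as $\mathrm{diag}(1,a)$. Replacing $g_\epsilon$ by its prime-to-$p$ part, we may assume that its pro-order is prime to $p$. Every cocycle $x$ with values in $W^\epsilon$ then satisfies
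\begin{equation}\label{eq:g}
x(g_\epsilon h)\equiv x(h)\pmod{(g_\epsilon-1)W^\epsilon}\qquad\text{for all }h\in\Gamma_{E(W)}.
\end{equation}

\begin{definition}
An inert prime $\el$ is \emph{$\epsilon$-admissible} if a Frobenius element at $\el$ acts on $W^\epsilon$ as $g_\epsilon$, and $\loc_\el(R^\epsilon)=0$.
\end{definition}

For such a prime, $\HH^1(F_\el,W^{-\epsilon})=0$. Locally $W^\epsilon=\Lambda\oplus\Lambda(1)$, so $\HH^1(F_\el,W^\epsilon)$ is a hyperbolic plane. It is spanned by the unramified line $\HH^1(F_\el,\Lambda)$ and the \emph{ordinary line} $\HH^1(F_\el,\Lambda(1))$, both of which are isotropic.

\begin{lemma}\label{lem:c}
Let $\el$ be $\epsilon$-admissible. There is a class $c\in\HH^1(F,W^\epsilon)$ that is trivial at all places of $\Xi$, is unramified outside $\Xi\cup\{\el\}$, and generates the ordinary line at $\el$.
\end{lemma}

\begin{proof}
Consider the classes with the first two properties. By Poitou--Tate duality, their image in $\HH^1_s(F_\el,W^\epsilon)$ is the annihilator of $\loc_\el(R^\epsilon)=0$. So one of them, say $c$, has a unit as its ordinary coordinate. Reciprocity gives $\langle c,c\rangle_\el=0$, which forces its unramified coordinate to vanish.
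\end{proof}

\subsection{A Heegner class}
By \eqref{eq:g} with $h=1$ and Chebotarev's theorem, there is a $+$-admissible prime $\el_+$. Let $c_+$ be the class given by Lemma \ref{lem:c}. Consider the Shimura curve $C=X_{\{\el_+,\infty_1\}}$, with its CM cycle $Y_C$. Let $H_C$ be the module of Section \ref{sec:AJ} for the sign $+1$.

\begin{lemma}\label{lem:kappa}
There is a $\Gamma_F$-equivariant map $\pr\colon H_C/IH_C\to W$ such that the class $\kappa=\pr\AJ(Y_C)\in\HH^1(E,W)$ has a component $\kappa^+$ of order $p^n$.
\end{lemma}

\begin{proof}
Put $k=E_{\el_+}$. Apply Proposition \ref{prop:symbol}(1) to $f_0$. As $\lambda_0$ is a unit, \eqref{eq:eval} shows that the image of $\AJ(Y_C)$ in $\HH^1(k,H_C/IH_C)$ has order $p^n$.

By Lemma \ref{lem:carayol}, this group is $\HH^1(k,M)\oplus\HH^1(k,M(1))$. It is isomorphic to $M\oplus M$, functorially in $M$, because $\mu_p\not\subset k$. Since $\Lambda$ is self-injective, some map $M\to\Lambda$ preserves the order of our class. It induces $\pr$. Finally, $\kappa^-$ is trivial at $\el_+$.
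\end{proof}

\subsection{The prime of uniformization}

\begin{lemma}\label{lem:q}
There are a rational prime $q$, totally split in $F$, and an embedding $\iota\colon\Qb\to\Qb_q$, such that the primes $\q_1,\q_2$ induced by $\iota\circ s_1$ and $\iota\circ s_2$ have the following properties.
\begin{enumerate}
\item Each $\q_j$ is an inert prime different from $\el_+$, and its Frobenius acts on $W$ as a complex conjugation. In particular $q+1=a_{\q_j}=0$ in $\Lambda$.
\item Both $\kappa^+$ and $c_+$ generate $\HH^1_f(F_{\q_j},W^+)\cong\Lambda$, for $j=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the Galois closure of $E(W)$ over $\Q$. The element $\gamma$ is central in $\Gal(N/F)$, and $\gamma-1$ is invertible on $W$. Hence $\HH^1(\Gal(N/F),W)=0$. So each $x\in\{\kappa^+,c_+\}$ restricts to an equivariant homomorphism $\Gamma_N\to W$ of order $p^n$. This homomorphism is surjective, because $A[p]$ is irreducible.

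Let $\sigma$ be complex conjugation and put $\sigma_j=s_j^{-1}\sigma s_j\in\Gamma_F$. For $h\in\Gamma_N$ we have
\[
x(s_j^{-1}\sigma hs_j)\equiv x(s_j^{-1}hs_j)\pmod{(\sigma_j-1)W}.
\]
The elements $h$ for which this fails to generate $W/(\sigma_j-1)W$ form a subgroup of index $p$. There are four pairs $(x,j)$, and $p\ge5$. So some $h$ lies in none of the four subgroups. By Chebotarev's theorem, we can choose $(q,\iota)$ with Frobenius sufficiently close to $\sigma h$.
\end{proof}

We now form Kolyvagin's derivative classes \cite{Kol90}; see \cite{Nek07} for Shimura curves. Since $\pr$ exists only modulo $p^n$, we include the proof.

\begin{lemma}\label{lem:derived}
For each $\q\in\{\q_1,\q_2\}$ there is a class $\kappa_\q\in\HH^1(E,W)$ such that:
\begin{enumerate}
\item $\kappa_\q$ is unramified outside $\Xi\cup\{\el_+,\q\}$;
\item at every inert prime $\el\ne\q$, its localization is $\sum_{t\in\G(\q)}l_\q(t)\pr\AJ(y_\q(t))$;
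\item $\kappa_\q^-$ generates $\HH^1_s(F_\q,W^-)\cong\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Shimura's reciprocity law gives $g\cdot y_\q(t)=y_\q(\rec(g)t)$, where $\rec\colon\Gamma_E\to\G(\q)$ comes from class field theory. Let $\Gamma_E$ act on $\Z_p[\G(\q)]$ through $\rec$. Then $\sum_ty_\q(t)\otimes[t]$ is invariant, so it has a class in $\HH^1(E,H_C[\G(\q)])$. The augmentation of this class is $T_\q\AJ(Y_C)$. Choose a cocycle $e_0$ representing $\AJ(Y_C)$, and a cocycle $e$ representing our class with $\aug(e)=T_\q e_0$.

Define $D\colon H_C[\G(\q)]\to W$ by $D(h[t])=l_\q(t)\pr(h)$. It satisfies
\begin{equation}\label{eq:leibniz}
D(gm)=gD(m)+l_\q(\rec g)\cdot g\pr(\aug m).
\end{equation}
Since $\pr\circ\, T_\q=0$, the composite $\kappa_\q=D\circ e$ is a cocycle. Property (1) follows from good reduction. Property (2) holds because $\rec$ is trivial on $\Gamma_{E_\el}$.

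For (3), put $k=E_\q$ and let $\phi\in\Gamma_{F_\q}$ be a Frobenius element. The points $y(t)$ are defined over $k$. The points $y_\q(t)$ are defined over a totally ramified extension $k'/k$ with group $\mathcal K_\q$. By the Eichler--Shimura congruence relation, $y_\q(t)$ has the same reduction as $\phi\,y(t)$. So these two points have the same class over $k'$. By the projection formula for $k'/k$, the restriction of $e$ to $\Gamma_k$ represents
\[
\sum_{t\in\G}\AJ(\phi\,y(t))\otimes\sum_{x\in\mathcal K_\q}[\tilde tx].
\]
We can therefore write $e(g)=e'(g)+(g-1)m$ on $\Gamma_k$, where $e'$ vanishes on inertia and
\[
\aug e'(\phi^2)=(q+1)\,\phi\,e_0(\phi^2).
\]
Now $T_\q=\phi+q\phi^{-1}$ on $H_C$. Taking augmentations at $g=\phi^2$ gives
\[
(\phi^2-1)\aug m=\big(T_\q-(q+1)\phi\big)e_0(\phi^2)=-q\phi^{-1}(\phi^2-1)\,e_0(\phi^2).
\]
The operator $\phi^2-1$ is injective on $H_C$, so $\aug m=-q\phi^{-1}e_0(\phi^2)$. On $W$ we have $q=-1$ and $\phi^2=1$. Thus \eqref{eq:leibniz} gives, for $g$ in inertia,
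\[
\kappa_\q(g)=l_\q(\rec g)\cdot\phi\,\kappa(\phi^2).
\]

It remains to separate the signs. The element $\kappa^\epsilon(\phi^2)=(1+\epsilon\phi)\kappa^\epsilon(\phi)$ lies in the $\epsilon$-eigenspace of $\phi$ on $W$. The element $\kappa_\q^\epsilon(g)$ lies in the $(-\epsilon)$-eigenspace, because $\phi$ acts on tame inertia by $q$. Hence
\[
\kappa_\q^-(g)=l_\q(\rec g)\,\kappa^+(\phi^2).
\]
The map $l_\q\circ\rec$ is surjective on inertia, and $\kappa^+(\phi^2)$ has order $p^n$ by Lemma \ref{lem:q}. This proves (3).
\end{proof}

\subsection{The second admissible prime}
Fix an isomorphism $W^-/(g_--1)W^-\cong\Lambda$. It identifies $\HH^1_f(E_\el,W)=\HH^1_f(F_\el,W^-)$ with $\Lambda$, for any $-$-admissible prime $\el$ with a chosen Frobenius acting as $g_-$.

\begin{lemma}\label{lem:lminus}
There is a $-$-admissible prime $\el_-$ with $\loc_{\el_-}(\kappa_{\q_1})=1$ and $\loc_{\el_-}(\kappa_{\q_2})=2$.
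\end{lemma}

\begin{proof}
Let $J_j\subset\Gamma_{E(W)}$ be the closed normal subgroup of $\Gamma_F$ generated by inertia at $\q_j$. Cocycles that are unramified at $\q_j$ vanish on $J_j$. This applies to the classes of $R^-$, and to $\kappa^-_{\q_i}$ for $i\ne j$. By Lemma \ref{lem:derived}(3), the Galois submodule $\kappa^-_{\q_j}(J_j)$ contains an element of order $p^n$. It is therefore all of $W^-$.

Hence there is $h\in J_1J_2$ such that $\kappa^-_{\q_j}(h)$ has image $j$ in $\Lambda$, for $j=1,2$. By \eqref{eq:g}, any prime with Frobenius sufficiently close to $g_-h$ has the required properties.
\end{proof}

Let $c_-$ be the class attached to $\el_-$ by Lemma \ref{lem:c}.

\begin{lemma}\label{lem:cgen}
For both signs $\epsilon$ and for $j=1,2$, the class $c_\epsilon$ generates $\HH^1_f(F_{\q_j},W^\epsilon)$.
\end{lemma}

\begin{proof}
For $c_+$ this is Lemma \ref{lem:q}. For $c_-$, apply reciprocity to $c_-$ and $\kappa^-_{\q_j}$. The terms in $\Xi$ vanish because $c_-$ is trivial there, and $\HH^1(F_{\el_+},W^-)=0$. We are left with
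\[
\langle c_-,\kappa^-_{\q_j}\rangle_{\q_j}=-\langle c_-,\kappa^-_{\q_j}\rangle_{\el_-}.
\]
The right side is a unit by Lemmas \ref{lem:c} and \ref{lem:lminus}.
\end{proof}

\subsection{Upshot}\label{sec:upshot}
Put
\[
\Sigma=\{\el_+,\el_-,\q_1,\q_2,\infty_1,\infty_2\},\qquad X=X_\Sigma,\qquad Y=Y_\Sigma .
\]
We apply (U) with $v_j=\q_j$. We define $I$, $\m$ and $H$ as in Section \ref{sec:AJ}, using the \emph{opposite} signs $\epsilon_1=+1$ and $\epsilon_2=-1$.

\begin{proposition}\label{prop:nonzero}
The image of $\AJ(Y)$ in $\HH^2(\Q_{q^2},H/IH)$ has order $p^n$.
\end{proposition}

\begin{proof}
By (R), the set $X_{\{\el_+,\el_-\}}$ is the supersingular locus of $C$ modulo $\el_-$. Define
\[
f\colon X_{\{\el_+,\el_-\}}\longrightarrow\HH^1_f(E_{\el_-},W)=\Lambda,\qquad x\mapsto\pr\AJ(\tilde x),
\]
where $\tilde x\in C(E_{\el_-})$ is any lift of $x$. This is the construction behind the second reciprocity law of \cite{BD05}. Since $\pr$ kills $IH_C$, we have $T_{v'}f=a_{v'}f$ for $v'\notin\Xi\cup\{\el_+,\el_-\}$.

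By Lemmas \ref{lem:CM}, \ref{lem:derived}(2) and \ref{lem:lminus}, we have $D_{\q_1}f=1$ and $D_{\q_2}f=2$. Since $a_{\q_j}=q+1=0$ in $\Lambda$, Proposition \ref{prop:symbol} applies with any signs $\epsilon_j$. It gives a class $b$, killed by $I$, with
\[
b(Y)=(\pm1\pm2)\cdot(q\cup\zeta).
\]
As $p\ge5$, this has order $p^n$. We conclude by \eqref{eq:eval}.
\end{proof}

\section{Comparison with plectic cohomology}\label{sec:comparison}

We keep the notation of Section \ref{sec:upshot}.

\subsection{Integral classes in degree one}

\begin{proposition}\label{prop:unram}
Let $\Gamma_F$ act on $H$ as in Lemma \ref{lem:carayol}. For every $x\in\HH^1(E,H)$, the image of $x$ in $\HH^1(E,H/IH)$ is unramified at $\q_1$ and $\q_2$.
\end{proposition}

\begin{proof}
We first determine the local behaviour of $x$ outside $\Xi$. This is where integrality is used.

Let $v\notin\Xi\cup\Sigma$. Then $H$ is unramified at $v$, and the restriction of $x$ to inertia is a Frobenius-equivariant map $\Z_p(1)\to H$. Each $\pi_v$ is generic, so $\pm\mathrm Nv$ is not a Frobenius eigenvalue on $V_\pi$. Hence $x$ is unramified at $v$.

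Let $v$ be a prime in $\Sigma$. Each $\pi_v$ is the twist of the Steinberg representation by an unramified character $\delta_v$ with $\delta_v^2=1$. We identify $\delta_v$ with its value on Frobenius. By \cite{Car86b}, there is a ramified extension of $\Gamma_{F_v}$-modules
\[
0\longrightarrow\delta_v(1)\longrightarrow V_\pi\longrightarrow\delta_v\longrightarrow0 .
\]
The sign $\delta_v$ is the same for all $\pi$ occurring in $H$. Indeed, $\delta_{\q_j}$ is the eigenvalue $\epsilon_j$ of $w_j$. And $\delta_{\el_\epsilon}=\epsilon$, as one sees from the Frobenius eigenvalues on $A[p]$.

So $H$ has a submodule $H_0$ on which $\Gamma_{F_v}$ acts by $\delta_v(1)$, such that $H/H_0$ is torsion-free with trivial action of $\Gamma_{E_v}$. Local duality and the Euler characteristic formula give $\HH^1(E_v,V_\pi)=0$. Thus $\HH^1(E_v,H)$ is torsion, whereas $\HH^1(E_v,H/H_0)$ is torsion-free. It follows that $\loc_v(x)$ comes from $\HH^1(E_v,H_0)$.

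By Lemma \ref{lem:carayol}, the module $H/IH$ embeds in a sum of copies of $W$. These modules are unramified at $\q_1$ and $\q_2$. So it suffices to treat the image $\bar x\in\HH^1(E,W)$ of $x$ under an arbitrary equivariant map $H\to W$. Fix a sign $\epsilon$ and apply reciprocity to $\bar x^\epsilon$ and $c_\epsilon$. The local terms are as follows.
\begin{itemize}
\item At places of $\Xi$ the term is zero, because $c_\epsilon$ is trivial there.
\item Outside $\Xi\cup\Sigma$ the term is zero, because both classes are unramified.
\item At $\el_{-\epsilon}$ the local cohomology group is zero.
\item At $\el_\epsilon$ both classes lie in the ordinary line, which is isotropic.
\item Let $\q_j$ be the prime with $\epsilon_j=-\epsilon$. There $\bar x^\epsilon$ comes from the line of $W^\epsilon$ on which Frobenius acts by $\epsilon\epsilon_jq=1$. Since $p\nmid q-1$, every class in $\HH^1(F_{\q_j},\Lambda)$ is unramified. So $\bar x^\epsilon$ is unramified at $\q_j$, and the term is zero.
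\end{itemize}
Only the term at the other prime $\q_i$ remains, so it vanishes too. By Lemma \ref{lem:cgen}, the class $\bar x^\epsilon$ is orthogonal to $\HH^1_f(F_{\q_i},W^\epsilon)$. It is therefore unramified at $\q_i$ as well.
\end{proof}

\subsection{Classes in degree two}

\begin{lemma}\label{lem:bicocycle}
Let $M$ be a finite $\Gamma_E\times\Gamma_E$-module on which $(\gamma,1)-1$ and $(1,\gamma)-1$ are invertible. Then $\HH^i(\Gamma_E\times\Gamma_E,M)=0$ for $i<2$. The group $\HH^2(\Gamma_E\times\Gamma_E,M)$ is identified, functorially in $M$, with the group of continuous maps
\[
\beta\colon\Gamma_E\times\Gamma_E\longrightarrow M
\]
that are cocycles in each variable and vanish when either variable equals $\gamma$. The class of $\beta$ is represented by the $2$-cocycle
\begin{equation}\label{eq:AW}
\big((g_1,g_2),(h_1,h_2)\big)\longmapsto(1,g_2)\cdot\beta(g_1,h_2).
\end{equation}
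\end{lemma}

\begin{proof}
Suppose that $\gamma-1$ is invertible on a discrete $\Gamma_E$-module. Then the module has no non-zero invariants, and every class in its $\HH^1$ contains a unique cocycle vanishing at $\gamma$. Apply this to the second factor acting on $M$, and then to the first factor acting on each $\HH^j(\Gamma_E,M)$. The Hochschild--Serre spectral sequence gives the vanishing in degrees $i<2$, together with
\[
\HH^2(\Gamma_E\times\Gamma_E,M)=\HH^1\big(\Gamma_E,\HH^1(\Gamma_E,M)\big).
\]
This yields the description by maps $\beta$. Formula \eqref{eq:AW} is the Alexander--Whitney map.
\end{proof}

\subsection{Proofs of Theorems \ref{thmA} and \ref{thmB}}\label{sec:proofAB}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{prop:nonzero}, it is enough to show that every plectic class has image zero in $\HH^2(\Q_{q^2},H/IH)$.

Fix a plectic structure on $H$ and a class in $\HH^2(\Gamma_E\times\Gamma_E,H)$. By Lemma \ref{lem:carayol} and Nakayama's lemma, $\gamma-1$ acts invertibly on $H$ through each factor. So Lemma \ref{lem:bicocycle} applies to all the modules $H/p^mH$. In the limit, our class corresponds to a continuous map $\beta\colon\Gamma_E\times\Gamma_E\to H$ that is a cocycle in each variable. Let $\bar\beta$ be its reduction modulo $I$.

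Each of $\beta(\,\cdot\,,g)$ and $\beta(g,\,\cdot\,)$ is a cocycle with values in $H$, so Proposition \ref{prop:unram} applies to it. Inertia at $\q_1$ and $\q_2$ acts trivially on $H/IH$ through both factors. Hence $\bar\beta(g_1,g_2)=0$ whenever $g_1$ or $g_2$ lies in such an inertia group.

Let $\Gamma_{\Q_{q^2}}\subset\Gamma_{\widetilde E}$ be the decomposition group of $\iota$. The two components of $\Delta$ identify it with decomposition groups of $\Gamma_E$ at $\q_1$ and at $\q_2$. The restriction of the cocycle \eqref{eq:AW} attached to $\bar\beta$ therefore factors through the unramified quotient $\widehat\Z$. Its class is zero, because $\widehat\Z$ has cohomological dimension one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We first find a pair $(A,E)$. All but finitely many $j$-invariants in $F$ are modular \cite[Theorem 5]{FLS15}. So there is a modular elliptic curve over $F$ with a prime of multiplicative reduction, and it does not have complex multiplication.

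The root number of a quadratic twist can be adjusted by making the twisting character trivial or unramified non-trivial at that prime. Hence \cite[Theorem B]{FH95} provides a twist $A$, still multiplicative there, with $L(A/F,1)\ne0$. The same theorem provides a CM extension $E$ such that the twist of $A$ by $E$ has non-zero central value. Thus $L(A/E,1)\neq0$.

Let $p$, $X$ and $Y$ be as in Theorem \ref{thmA} with $n=1$, and suppose that Conjecture \ref{conj} holds. The cycle $Y$ is the image of the Shimura variety $\mathrm{Sh}_T$ of the torus, whose plectic reflex group contains $\Gamma_E^d$. By parts (1) and (2), the restriction map $R\Gamma(X_{\Qb},\Z_p)\to R\Gamma(\mathrm{Sh}_{T,\Qb},\Z_p)$ lifts to $\Gamma_E^d$. By part (3), so does summation over the points of $\mathrm{Sh}_T$. The Hecke operators act on the lifted complex, so we may localize at $\m$. We obtain a class in $\HH^2(\Gamma_E^d,H)$ that restricts to $\AJ(Y)$.

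By part (3), the first two factors of $\Gamma_F^d$ define a plectic structure on $H$, and the others act trivially. The vanishing in Lemma \ref{lem:bicocycle} shows that restriction $\HH^2(\Gamma_E^d,H)\to\HH^2(\Gamma_E^2,H)$ is injective. It is left inverse to inflation, so inflation is bijective. Hence $\AJ(Y)$ is plectic, contradicting Theorem \ref{thmA}.
\end{proof}

\section{Plectic Heegner points}\label{sec:points}

In this section we drop the notation of Sections \ref{sec:prelim}--\ref{sec:comparison}, apart from $T$, $\A$ and $a_v$, and we suppose that Assumption \ref{ass:FG} holds.

\subsection{Review}
Let $G$ be the group of units modulo centre of the totally definite quaternion algebra whose finite ramification consists of the prime factors of $\mathfrak n^-$ outside $S$. Fix an embedding $T\subset G$ and an Eichler level $K^S$ for which the embedding has conductor one. For $\p\in S$, let $\tau_\p,\bar\tau_\p$ be the fixed points of the torus on $\mathbb P^1(E_\p)$.

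Let $\mathrm{St}_S$ be the tensor product over $\p\in S$ of the $\Z_p$-valued Steinberg representations, each twisted by the unramified sign of $A$ at $\p$. The newform of $A$ defines an equivariant map
\[
\omega\colon\mathrm{St}_S\longrightarrow\mathcal C\big(G(F)\backslash G(\A^\infty)/K^S,\ \Z_p\big)
\]
to continuous functions. Its image consists of Hecke eigenfunctions with the eigenvalues of $A$. We scale $\omega$ so that it is non-zero modulo $p$, and extend it to the $p$-adic completion of $\mathrm{St}_S$.

For $\p\in S$, let $E_\p^1\subset E_\p^\times$ be the group of elements of norm one, and choose a continuous surjective homomorphism $l_\p\colon E_\p^1\to\Z_p$. The map $x\mapsto(x-\tau_\p)/(x-\bar\tau_\p)$ is a bijection from $\mathbb P^1(F_\p)$ to $E_\p^1$. Put
\[
\varphi=\omega\Big(\bigotimes_{\p\in S}l_\p\Big(\frac{x_\p-\tau_\p}{x_\p-\bar\tau_\p}\Big)\Big).
\]
This function is right invariant under $T(F_\p)$ for every $\p\in S$.

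Let $\el\nmid p$ be a prime of good reduction that is inert in $E$. Let $\G_\infty$ be the Galois group of $\bigcup_mL_{\el^m}$ over $E$, viewed as a quotient of $T(\A^\infty)$. For a finite order character $\chi$ of $\G_\infty$ and $g\in G(F_\el)$, define
\[
\varphi^\chi(g)=\int_{\G_\infty}\chi^{-1}(t)\,\varphi(tg)\,dt.
\]
The integrand is locally constant, so this is a finite average.

Suppose that $\chi$ has conductor $\el^m$ and that $g$ moves the base vertex by distance $m$. Then $\varphi^\chi(g)$ is a non-zero multiple of the image under $\bigotimes l_\p$ of the plectic $p$-adic invariant $\mathrm Q^\chi_{A,S}$, by the definition of the latter \cite{FGM22,FG23}. By \cite[\S1.3]{FG23}, Tate's uniformization identifies $\mathrm Q^\chi_{A,S}$ with an eigencomponent of $\mathrm P^\chi_{A,S}$ for the partial Frobenius elements. Therefore
\begin{equation}\label{eq:QP}
\varphi^\chi(g)\neq0\quad\Longrightarrow\quad\mathrm P^\chi_{A,S}\ne0 .
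\end{equation}

\subsection{Non-vanishing}
The image of $\Gamma_E$ in $\mathrm{Aut}(A[p])$ contains $\mathrm{SL}_2(\F_p)$, since that group is perfect. So some element of $\Gamma_F\setminus\Gamma_E$ has determinant $-1$ and non-zero trace on $A[p]$. By Chebotarev's theorem we can choose $\el$ so that
\[
F_\el=\Q_\ell,\qquad\ell\equiv-1\pmod p,\qquad a_\el\not\equiv0\pmod p,\qquad\ell\nmid2[L_1:E].
\]
The next argument is in the spirit of Vatsal \cite{Vat02}. Since we ask only for infinitely many characters, Ratner's theorem is not needed.

\begin{proof}[Proof of Theorem \ref{thmC}(1)]
The Steinberg representation modulo $p$ is absolutely irreducible \cite{BL95}, so $\omega$ is injective modulo $p$. Each $l_\p$ is non-constant modulo $p$. Hence the reduction $\bar\varphi$ of $\varphi$ is non-zero. It is right invariant under some compact open subgroup $K'\subset G(\A^\infty)$.

Suppose that $\varphi^\chi$ vanishes identically on $G(F_\el)$ for all but finitely many $\chi$. By Fourier inversion, there is an open subgroup $U_\el\subset T(F_\el)$ with
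\[
\varphi(txg)=\varphi(tg)\qquad\text{for all }t\in T(\A^\infty),\ x\in U_\el,\ g\in G(F_\el).
\]
Fix $t\in T(\A^{\el,\infty})$. Let $J\subset G(F_\el)=\PGL_2(\Q_\ell)$ be the group of left translations that preserve the function $g\mapsto\bar\varphi(tg)$. This closed subgroup contains $U_\el$, and it contains a cocompact arithmetic lattice.

The Lie algebra of $J$ is non-zero and is normalized by the lattice, which is Zariski dense. So $J$ is open. An open non-compact subgroup of $\PGL_2(\Q_\ell)$ contains $\mathrm{PSL}_2(\Q_\ell)$, by a theorem of Tits \cite{Pra82}. Thus $\bar\varphi(tg)$ depends only on the parity of the vertex defined by $g$. Since $p\mid\ell+1$, such a function is killed by $T_\el$. But $T_\el$ acts on it by the unit $a_\el$, so it is zero.

We have shown that $\bar\varphi$ vanishes on $G(F)\,T(\A^\infty)\,G(F_\el)\,K'$. By strong approximation, membership in this set depends only on the reduced norm. Because $\el$ is inert, class field theory shows that all reduced norms occur. So $\bar\varphi=0$, a contradiction.

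Hence $\varphi^\chi\ne0$ for infinitely many $\chi$. Take one of conductor $\el^m$ with $m\ge1$, and view $\varphi^\chi$ as an eigenfunction on the tree. It transforms by $\chi$ under $T(F_\el)$. So it vanishes at distance less than $m$ from the base vertex, and it is constant on the outward neighbours of any vertex at distance at least $m$. If it also vanished at distance $m$, the Hecke relation would make it vanish everywhere. Now \eqref{eq:QP} gives $\mathrm P^\chi_{A,S}\ne0$.
\end{proof}

\subsection{Comparison with global classes}

\begin{proof}[Proof of Theorem \ref{thmC}(2)]
Since $r=2$, the sign of the functional equation is $+1$. By the choice of $\el$, the group $\G_\infty$ is the product of $\Z_\ell$ and a finite group of order prime to $\ell$. By \cite[Theorem 1.4]{CV07}, for all large $m$, every character of the finite factor extends to a character $\chi$ of conductor $\el^m$ with $L(A/E,\chi,1)\ne0$. All the extensions of that conductor are Galois conjugate, and non-vanishing is preserved by conjugation. So $L(A/E,\chi,1)\neq0$ for all but finitely many $\chi$.

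For such $\chi$, the Selmer groups $\HH^1_f(L_{\el^m},V)^{\chi^{\pm1}}$ vanish by \cite[Theorem A]{Nek12}. The hypothesis of that theorem on the Galois image follows from Serre's open image theorem. Together with part (1), this gives infinitely many $\chi$ for which the Selmer groups vanish and $\mathrm P^\chi_{A,S}\ne0$. Fix one, and put $\LL=\HH^1(L_{\el^m},V)^\chi$.

Let $\partial_j$ be the composition of $\loc_{\p_j}$ with the projection to $\HH^1(E_{\p_j},V)/\HH^1_f(E_{\p_j},V)$. The local cohomology of $V$ vanishes away from $p$. So Poitou--Tate duality shows that $(\partial_1,\partial_2)$ is an isomorphism from $\LL$ to the sum of the two singular quotients. Hence
\[
\LL=\LL_1\oplus\LL_2,\qquad\LL_1=\ker\partial_2,\quad\LL_2=\ker\partial_1,
\]
and $\partial_j$ is injective on $\LL_j$.

Suppose that an alternating tensor $z\in\LL\otimes\LL$ localizes to $\mathrm P^\chi_{A,S}$. Write $z=\sum z_{ij}$ with $z_{ij}\in\LL_i\otimes\LL_j$. Since $\mathrm P^\chi_{A,S}$ lies in $\HH^1_f\otimes\HH^1_f$, we have
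\[
(\partial_1\otimes\loc_{\p_2})z=0,\qquad(\loc_{\p_1}\otimes\,\partial_2)z=0 .
\]
In particular $(\partial_1\otimes\partial_2)z=0$, so $z_{12}=0$. As $z$ is alternating, $z_{21}=0$ too. The first equation now gives $(1\otimes\loc_{\p_2})z_{11}=0$, and the second gives $(\loc_{\p_1}\otimes1)z_{22}=0$. Therefore $z$ localizes to zero, contradicting $\mathrm P^\chi_{A,S}\neq0$.
\end{proof}

\end{document}
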